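\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\SL}{\mathbf{SL}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\result}[2]{\bigskip\noindent\textbf{#1}\ \emph{#2}\par\bigskip}

\title{Elements of order $p$ and finiteness properties of arithmetic groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bux and Wortman that bounds the
finiteness length of an isotropic arithmetic group in characteristic $p$.
Such a group has infinitely many conjugacy classes of elements of order $p$.
If it were of type $FP_k$, where $k$ is the dimension of its building, it
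would have only finitely many.
\end{abstract}

\section{Introduction}

Fix a global function field $K$ of characteristic $p$ and a finite nonempty
set $S$ of places of $K$. Write $\OS$ for the ring of $S$-integers and $K_v$
for the completion of $K$ at a place $v$. Let $\bG$ be a reductive $K$-group,
realized in any way as a closed $K$-subgroup of some $\SL_N$, and put
$\bG(\OS)=\bG(K)\cap\SL_N(\OS)$.

Serre showed that $\bG(\OS)$ is of type $FP_\infty$ when $\bG$ has semisimple
$K$-rank $0$; see Th\'eor\`eme~4 of \cite{Serre} and its Compl\'ements. Bux and
Wortman \cite{BW} established the converse, which had been conjectured since
the 1970s.

\result{Theorem A (Serre, Bux--Wortman)}{The group $\bG(\OS)$ is of type
$FP_\infty$ exactly when $\bG$ has semisimple $K$-rank $0$.}

The purpose of this paper is to prove the converse, together with its
quantitative form, by an argument of about a page. We need some notation to
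state the quantitative form.

\head{Finiteness length.} A group $\Gamma$ is \emph{of type $FP_m$ over} a
commutative ring $R$ if the trivial $R\Gamma$-module $R$ has a projective
resolution $P_*$ in which $P_0,\dots,P_m$ are finitely generated. Type
$FP_\infty$ means type $FP_m$ for every $m$. When no ring is named, $R=\Z$.
The \emph{finiteness length} $\phi(\Gamma)$ is the supremum of those $m$ for
which $\Gamma$ is of type $FP_m$.

\head{Ranks.} For a field $L\supseteq K$ and a $K$-group $\bH$, let
$\rank_L\bH$ be the largest dimension of an $L$-split torus in $\bH$. The group
is \emph{$L$-isotropic} if this number is positive. The \emph{semisimple
$K$-rank} of $\bG$ is the $K$-rank of the derived group of its identity
component. As in \cite{BW}, we put
$$k(\bH,S)=\sum_{v\in S}\rank_{K_v}\bH .$$

\result{Theorem B (Bux--Wortman)}{Let $\bH$ be a $K$-group that is connected,
noncommutative, absolutely almost simple, and $K$-isotropic. Then
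$$\phi\big(\bH(\OS)\big)\leq k(\bH,S)-1 .$$}

For instance, $\SL_n(\Fq[t])$ is not of type $FP_{n-1}$ for any $n\geq 2$.

\head{Historical remarks.} Theorem B goes back to Nagao \cite{Nagao} for
$\SL_2(\Fq[t])$ and to Stuhler \cite{Stuhler} for $\SL_2(\OS)$. Bux and Wortman
proved it in general by constructing cycles near an orbit in a Euclidean
building that can be filled only far from that orbit. Their construction uses a
specially chosen maximal torus, Dirichlet's unit theorem, and the geometry of the
building at infinity. Bux, K\"ohl, and Witzel \cite{BKW} later showed that
equality holds, using reduction theory and Morse theory. Wortman
\cite{Wortman} built on their work to find a subgroup of finite index with
infinite mod $p$ cohomology in degree $k(\bH,S)$.

The simplest earlier proof that we know of, and the one closest to ours, is due
to Gandini \cite{Gandini}. It has three steps. Harder's reduction theory shows
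that $\bH(\OS)$ is a nonuniform lattice, so it has finite subgroups of unbounded
order. Brown's filtration criterion \cite{BrownFin} shows that type
$FP_{k(\bH,S)}$ would imply type $FP_\infty$. Finally, a theorem of Kropholler
\cite{Kropholler}, proved with complete cohomology, bounds the orders of the
finite subgroups in any group of type $FP_\infty$ and finite rational
cohomological dimension. As Gandini notes, the last two steps can be replaced by
the extension of Kropholler's theorem due to Leary and Nucinkis \cite{LN}. In
both versions the main work is done by the quoted bound on finite subgroups.

\head{Idea behind the proof.} We count conjugacy classes of elements of order
$p$ instead of measuring the sizes of finite subgroups. Then only one cyclic
group has to be considered at a time, and its ordinary homology is enough.

Suppose that $\Gamma=\bH(\OS)$ is of type $FP_k$, where $k=k(\bH,S)$ is the
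dimension of its building $X$. Map a projective resolution to the chain complex
of $X$. There are finitely many generators up to degree $k$, and the map is zero
above degree $k$. So the \emph{entire} resolution lands in a cocompact subcomplex
$Y\subseteq X$. This forces each element of order $p$ to have a fixed point in
$Y$, and such elements therefore form finitely many conjugacy classes. But every
principal congruence subgroup of $\Gamma$ contains a unipotent element of order
$p$, so there are infinitely many classes.

The argument uses no reduction theory, no filtration criterion, no complete
cohomology, and no bound on finite subgroups. It works over $\Fp$, and so
recovers the stronger Proposition B* in the arXiv version of \cite{BW}, whereas
\cite{Gandini} treats integer coefficients. It also applies directly to reductive
groups, so Theorem A needs no reduction to the almost simple case. Gandini's
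method, for its part, covers nonuniform lattices that are not linear, and we make
no claim about those.

The ingredients have well-known antecedents. The fixed point step is a
chain-level form of the usual homological argument for P.~A.~Smith's fixed point
theorem and for Borsuk--Ulam theorems; compare \cite{Dold}. Brown used Smith
theory to prove finiteness of the number of conjugacy classes of finite
$p$-subgroups in virtually torsion-free groups satisfying suitable finiteness
conditions (Lemma IX.13.2 of \cite{BrownBook}). Lemma 3.2(a) below is a relative
of that result in which no torsion-free subgroup is needed. That unipotent
elements prevent $\bH(\OS)$ from being virtually torsion-free was known to Serre
\cite{Serre}.

\head{Outline of the paper.} Section 2 illustrates the argument on a tree.
Section 3 proves Theorem B and the ``only if'' half of Theorem A. Serre's half of
Theorem A is independent of the rest, and we recall a proof of it in the
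appendix.

\section{An example}

\result{Theorem 2(a) (Nagao)}{No finite set generates $\Gamma=\SL_2(\Fq[t])$.}

\begin{proof}
The group $\Gamma$ acts on the tree of $\SL_2\big(\Fq((t^{-1}))\big)$ without
inversions and with finite vertex stabilizers. Suppose that
$\gamma_1,\dots,\gamma_m$ generate $\Gamma$. Take a vertex $x$ and a finite
subtree $D$ containing $x,\gamma_1x,\dots,\gamma_mx$. Then $Y=\Gamma D$ is
connected, so it is a tree, and every element of order $p$ fixes a vertex of $Y$.
Every such element is therefore conjugate to one of the finitely many elements
that fix a vertex of $D$.

On the other hand, the matrices
$$g_n=\begin{pmatrix}1&t^n\\0&1\end{pmatrix},\qquad n\geq 1,$$
have order $p$. No two are conjugate, because $g_n$ lies in the kernel of
reduction modulo $t^j$ precisely when $j\leq n$. This is a contradiction.
\end{proof}

In higher dimensions we will know nothing about the topology of $Y$. A chain map
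from a resolution into $C_*(Y)$ will take the place of its contractibility.

\section{Proof of Theorem B}

We prove the following more general statement.

\result{Proposition B*}{Let $\bG\leq\bH\leq\SL_N$ be $K$-groups, where $\bG$ is
reductive of positive semisimple $K$-rank and $\bH$ is connected and semisimple.
Then $\bG(\OS)$ is not of type $FP_{k(\bH,S)}$ over $\Fp$.}

A projective $\Z\Gamma$-resolution of $\Z$ splits over $\Z$, so it stays exact
when tensored with $\Fp$. Hence type $FP_m$ implies type $FP_m$ over $\Fp$.
Theorem B thus follows by taking $\bG=\bH$, and the ``only if'' half of Theorem A
follows by taking $\bH=\SL_N$.

\subsection{Method of proof for Proposition B*}

We count the conjugacy classes of elements of order $p$ in two ways. Apart from
the computation $H_i(\Z/p\Z\,;\Fp)\cong\Fp$ for all $i\geq0$, we quote three
standard facts.

\begin{itemize}
\item[(i)] \emph{Comparison of complexes} (Lemma I.7.4 of \cite{BrownBook}). Let
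$A_*\to M$ and $B_*\to M$ be nonnegative chain complexes over a ring, augmented
to the same module $M$. If every $A_i$ is projective and $B_*\to M\to0$ is exact,
then there is an augmentation-preserving chain map $A_*\to B_*$, and any two such
maps are homotopic. The complex $A_*$ need not be exact.

\item[(ii)] \emph{Additive subgroups.} A connected semisimple $K$-isotropic group
has a closed $K$-subgroup that is $K$-isomorphic to the additive group
$\mathbf{G}_a$. Indeed, it has a proper $K$-parabolic subgroup, whose unipotent
radical is nontrivial and $K$-split, and one takes the last nontrivial term of a
splitting series. See \S\S20--21 of \cite{Borel} and Proposition 2.1.10 of
\cite{CGP}.

\item[(iii)] \emph{Buildings} (\S2 of \cite{Tits}). If $\bH$ is connected and
semisimple, then $\bH(K_v)$ acts cellularly, with compact cell stabilizers, on a
contractible polysimplicial complex $X_v$ of dimension $\rank_{K_v}\bH$.
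\end{itemize}

\subsection{Finitely many classes from a resolution}

\result{Lemma 3.2(a)}{Let a group $\Gamma$ act simplicially, with finite simplex
stabilizers, on a contractible simplicial complex $X$ of dimension $k$. If
$\Gamma$ is of type $FP_k$ over $\Fp$, then it has only finitely many conjugacy
classes of elements of order $p$.}

\begin{proof}
All chains have coefficients in $\Fp$. Let $P_*\to\Fp$ be a projective resolution
over $\Fp\Gamma$ with $P_0,\dots,P_k$ finitely generated. Since $X$ is
contractible, (i) provides an augmentation-preserving $\Gamma$-equivariant chain
map $f:P_*\to C_*(X)$. It is zero in all degrees above $k$, because $X$ has no
simplices there. The images of finite generating sets of $P_0,\dots,P_k$ are
supported on a finite subcomplex $D\subseteq X$. Setting $Y=\Gamma D$, we may
therefore regard $f$ as a chain map
$$f:P_*\longrightarrow C_*(Y).$$

Let $g\in\Gamma$ have order $p$. We claim that $g$ stabilizes a simplex of $Y$.
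Suppose not. As $p$ is prime, $\langle g\rangle$ then permutes the simplices of
$Y$ freely, so each $C_i(Y)$ is a free $\Fp\langle g\rangle$-module. Now (i)
provides an augmentation-preserving $\langle g\rangle$-equivariant chain map
$$h:C_*(Y)\longrightarrow P_* .$$
Since $\Fp\Gamma$ is free over $\Fp\langle g\rangle$, the complex $P_*$ is also a
projective resolution of $\Fp$ over $\Fp\langle g\rangle$. By the uniqueness in
(i), the map $hf$ is $\langle g\rangle$-equivariantly homotopic to the identity
of $P_*$. Hence it induces the identity on
$$H_{k+1}\big(\Fp\otimes_{\Fp\langle g\rangle}P_*\big)
=H_{k+1}\big(\langle g\rangle\,;\Fp\big)\cong\Fp .$$
But $hf$ is zero in degree $k+1$. This contradiction proves the claim.

Thus $g$ stabilizes $\gamma\sigma$ for some $\gamma\in\Gamma$ and some simplex
$\sigma$ of $D$. Then $\gamma^{-1}g\gamma$ lies in the union of the stabilizers
of the simplices of $D$, which is a finite set that does not depend on $g$.
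\end{proof}

\subsection{Infinitely many classes from congruences}

\result{Lemma 3.3(a)}{If $\bG$ has positive semisimple $K$-rank, then $\bG(\OS)$
has infinitely many conjugacy classes of elements of order $p$.}

\begin{proof}
Applying (ii) to the derived group of the identity component of $\bG$, we obtain
an injective $K$-homomorphism $u:\mathbf{G}_a\to\bG\leq\SL_N$. Its matrix entries
are polynomials and $u(0)=1$, so
$$u(x)=1+xA_1+\dots+x^dA_d$$
for some matrices $A_i$ over $K$. As $K$ is the field of fractions of $\OS$, the
entries of the $A_i$ have a common denominator $c\in\OS-\{0\}$. After replacing
$u(x)$ by $u(cx)$, we may assume that they all lie in $\OS$. Then
$u(\OS)\leq\bG(\OS)$.

Let $w:K\to\Z\cup\{\infty\}$ be the valuation at a place outside $S$, so that
$w\geq0$ on $\OS$. Define the \emph{level} of a nontrivial $g\in\bG(\OS)$ to be
the least value of $w$ on the entries of $g-1$. This is an integer. It is
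invariant under conjugation by $\gamma\in\bG(\OS)$, because the entries of
$\gamma(g-1)\gamma^{-1}$ and those of $g-1$ generate the same ideal of $\OS$.

Choose a nonzero $a\in\OS$ with $w(a)\geq1$, for example a numerator of a
uniformizer for $w$. For $n\geq1$ the element $g_n=u(a^n)$ is nontrivial,
satisfies $g_n^p=u(pa^n)=1$, and has level at least $n$. So the level takes
infinitely many values on elements of order $p$.
\end{proof}

\subsection{Comparing the two counts}

Let $\bG\leq\bH$ be as in Proposition B*, and let $X$ be the barycentric
subdivision of the product $\prod_{v\in S}X_v$ of the buildings in (iii). It is a
contractible simplicial complex of dimension $k(\bH,S)$, on which
$\prod_{v\in S}\bH(K_v)$ acts with compact simplex stabilizers.

By the product formula, no nonzero $x\in\OS$ has $|x|_v<1$ for all $v\in S$. Thus
$\OS$ is discrete in $\prod_{v\in S}K_v$, and $\bG(\OS)$ is a discrete subgroup
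of $\prod_{v\in S}\bH(K_v)$. It therefore acts on $X$ with finite simplex
stabilizers. If it were of type $FP_{k(\bH,S)}$ over $\Fp$, then Lemma 3.2(a)
would contradict Lemma 3.3(a). This proves Proposition B*. \qed

\section{Appendix}

\head{Serre's half of Theorem A.} Suppose that $\bG$ has semisimple $K$-rank $0$.
We recall why $\Gamma=\bG(\OS)$ is of type $FP_\infty$. Nothing here is new: as
in \cite{Serre}, the reason is cocompactness. Type $FP_\infty$ is a
commensurability invariant, so we assume that $\bG$ is connected.

Let $\mathbb{A}$ be the ring of adeles of $K$, let $q$ be the order of the
constant field, and let $\chi_1,\dots,\chi_r$ be a basis for the group of
$K$-characters of $\bG$. The idele norm gives a continuous homomorphism
$$\delta:\bG(\mathbb{A})\longrightarrow\Z^r,\qquad
\delta(g)=\big(\log_q\|\chi_i(g)\|\big)_{i=1}^r .$$
Its kernel $\bG(\mathbb{A})^1$ contains $\bG(K)$ and every compact subgroup.
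Harder's compactness theorem states that $\bG(K)\backslash\bG(\mathbb{A})^1$ is
compact whenever $\bG$ is connected and reductive of semisimple $K$-rank $0$; see
\cite{Harder}, and also \cite{Springer} and Appendix A.5 of \cite{Conrad}.

Put $G=\prod_{v\in S}\bG(K_v)$ and $G^1=G\cap\bG(\mathbb{A})^1$. Let $C$ be the
compact group $\prod_{v\notin S}\bG(\mathcal{O}_v)$, where $\mathcal{O}_v$ is the
valuation ring of $K_v$. Then $G^1\times C$ is an open subgroup of
$\bG(\mathbb{A})^1$ that meets $\bG(K)$ in $\Gamma$. Its orbits on
$\bG(K)\backslash\bG(\mathbb{A})^1$ are open, hence closed, hence compact. So
$\Gamma\backslash(G^1\times C)$ is compact, and therefore so is
$\Gamma\backslash G^1$.

The maximal $K$-split central torus of $\bG$ has dimension $r$, and the $\chi_i$
restrict to independent characters of it. Evaluating its cocharacters at a
uniformizer of $K_v$, for one fixed $v\in S$, gives a central subgroup
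$\Lambda\cong\Z^r$ of $G$ that $\delta$ maps isomorphically onto a subgroup of
finite index in $\Z^r$. The group $\Gamma\Lambda\cong\Gamma\times\Z^r$ is
discrete in $G$, since it meets the open subgroup $G^1$ in $\Gamma$. It is
cocompact, since $G^1\Lambda$ has finite index in $G$.

The product over $v\in S$ of the extended buildings of the groups $\bG(K_v)$ is a
contractible cell complex. The group $G$ acts on it with compact open cell
stabilizers and finitely many orbits of cells (\S2 of \cite{Tits}). Hence
$\Gamma\times\Z^r$ acts on it with finite stabilizers and finitely many orbits of
cells, and so is of type $FP_\infty$ (Proposition 1.1 of \cite{BrownFin}). The
quotient of a group of type $FP_\infty$ by a normal subgroup of type $FP_\infty$
is again of type $FP_\infty$ (Proposition 2.7 of \cite{Bieri}). Thus $\Gamma$ is
of type $FP_\infty$. \qed

\end{document}
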